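\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf The Alon-Tarsi number of a planar graph minus a search tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Kim, Kim and Zhu that one can delete the edges of a forest from any planar graph so that the remaining graph has Alon-Tarsi number at most $3$. The forest is produced by a greedy graph search, and the remaining graph is $2$-degenerate. The proof needs no triangulation, boundary conditions or Schnyder woods, and it extends to $K_5$-minor-free graphs without Wagner's structure theorem. We also shorten the two examples of Kim, Kim and Zhu which show that the forest cannot be replaced by a subgraph of maximum degree $3$ or by a star forest.
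\end{abstract}

\section{Introduction}

Assume $G$ is a finite simple graph with vertices $v_1,\ldots,v_n$. Its \emph{graph polynomial} is
\[
P_G(\mathbf{x})=\prod_{v_iv_j\in E(G),\ i<j}(x_i-x_j),
\]
where $x_i$ is the variable of $v_i$. Up to sign, this does not depend on the order in which the vertices are listed. The \emph{Alon-Tarsi number} $AT(G)$, introduced in \cite{JT}, is the least $k$ such that some monomial with non-zero coefficient in $P_G$ has all its exponents less than $k$. We say $G$ is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbours.

We say $G$ is \emph{$k$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of $k$ colours, $G$ has a proper colouring $\phi$ with $\phi(v)\in L(v)$ for all $v$. Such a colouring is an \emph{$L$-colouring}. Alon and Tarsi \cite{AT} proved that $AT(G)\le k$ implies that $G$ is $k$-choosable. Schauz \cite{Schauz} proved that it also implies the on-line version of this property, called $k$-paintability.

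It was shown in \cite{Zhu} that planar graphs have Alon-Tarsi number at most $5$, and in \cite{GZ} that the bound drops to $4$ once a suitable matching is deleted. Kim, Kim and Zhu \cite{KKZ} took the next step.

\begin{theorem}[\cite{KKZ}]\label{thm:kkz}
If $G$ is planar, then $AT(G-E(F))\le 3$ for some forest $F$ in $G$.
\end{theorem}

The proof in \cite{KKZ} is an induction on near-triangulations. It carries a distinguished boundary edge and separate out-degree bounds for boundary and interior vertices, and it has two cases, according to whether the boundary cycle has a chord. Kozik and Podkanowicz \cite{KP} gave a second proof, the shortest we know of, and stated the conclusion in the stronger form that $G-E(F)$ is $2$-degenerate. They triangulate $G$ and apply two results of Schnyder \cite{Schnyder}: every triangulation has a Schnyder wood, and any two of the three oriented trees of the wood have an acyclic union. Theorem~\ref{thm:kkz} was extended to $K_5$-minor-free graphs in \cite{AKO} and to $K_{3,3}$-minor-free graphs in \cite{XZ}. Both extensions combine the lemma of \cite{KKZ} with Wagner's clique-sum decompositions.

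In this paper, we prove Theorem~\ref{thm:kkz}, in the stronger form, by searching the graph. At each step we visit a discovered but unvisited vertex which has at most two neighbours of the same kind, and we take $F$ to be the search tree. The only consequence of planarity we need is that such a vertex exists. This amounts to the fact that an outerplanar graph has a vertex of degree at most $2$, and we include its proof.

The ingredients are classical. Growing a connected set and examining its neighbourhood is a device from the theory of graph minors that goes back at least to Mader \cite{Mader}. Contracting an edge whose ends have just two common neighbours is the step used for triangulations by Kampen \cite{Kampen} and Schnyder \cite{Schnyder}. On a triangulation, our search is essentially the canonical ordering of de Fraysseix, Pach and Pollack \cite{FPP} read backwards. So the decomposition itself is not new. Our contribution is the observation that one greedy rule yields it directly in any planar graph, with no invariant to maintain except that the visited set is connected.

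Section~\ref{sec:examples} gives shorter versions of the two examples in \cite{KKZ}. Section~\ref{sec:main} proves Theorem~\ref{thm:kkz} and does not depend on Section~\ref{sec:examples}.

\section{Two examples of planar graphs}\label{sec:examples}

The two theorems in this section are due to Kim, Kim and Zhu \cite{KKZ}, and the graphs are adapted from theirs.

Let $B$ be the following graph. Take a path $u_1u_2u_3u_4u_5$ and two non-adjacent vertices $a,b$, each joined to every $u_i$. For $1\le i\le 4$ and $z\in\{a,b\}$, add a vertex $w_{i,z}$ adjacent to $u_i$, $u_{i+1}$ and $z$. Let $G_1$ consist of $15$ copies of $B$ which share $a$ and $b$ and are otherwise disjoint. As $B$ has a plane drawing with $a$ and $b$ on the outer face, $G_1$ is planar.

\begin{theorem}
No subgraph $H$ of $G_1$ with maximum degree at most $3$ makes $G_1-E(H)$ $3$-choosable.
\end{theorem}

\begin{proof}
Assume $H$ has maximum degree at most $3$. At most six edges of $H$ meet $\{a,b\}$, so there are nine copies of $B$ containing no such edge. Let $L(a)=\{1,2,3\}$ and $L(b)=\{4,5,6\}$, and index the nine copies by the pairs $(\alpha,\beta)\in L(a)\times L(b)$. In the copy indexed by $(\alpha,\beta)$, one of the following holds for some $i$.
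\begin{itemize}
\item[(1)] The edge $u_iu_{i+1}$ is not in $H$.
\item[(2)] For some $z\in\{a,b\}$, neither $w_{i,z}u_i$ nor $w_{i,z}u_{i+1}$ is in $H$.
\end{itemize}
Indeed, otherwise the degrees of $u_1,\ldots,u_5$ in $H$ sum to at least $2\cdot 4+8>3\cdot 5$.

If (1) holds, let $L(u_i)=L(u_{i+1})=\{\alpha,\beta,7\}$. Otherwise use (2), and let $L(u_i)=\{\alpha,\beta,7\}$, $L(u_{i+1})=\{\alpha,\beta,8\}$ and $L(w_{i,z})=\{\gamma,7,8\}$, where $\gamma=\alpha$ if $z=a$ and $\gamma=\beta$ if $z=b$. All other vertices get arbitrary lists of size $3$.

Suppose an $L$-colouring of $G_1-E(H)$ gives $a$ and $b$ the colours $\alpha$ and $\beta$, and consider the copy indexed by $(\alpha,\beta)$. In the first case, the adjacent vertices $u_i$ and $u_{i+1}$ both have colour $7$. In the second, the neighbours of $w_{i,z}$ use all three colours of its list. Either is a contradiction.
\end{proof}

Let $D$ be obtained from a plane copy $K$ of $K_4$ by placing a new vertex in each face and joining it to the three vertices of that face. For each edge $e$ of $D$, add a new path $R_e$ on four vertices and join all its vertices to both ends of $e$. The resulting graph $G_2$ is planar, since it arises by gluing planar graphs along single edges.

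\begin{theorem}
Deleting the edges of a star forest from $G_2$ always leaves a copy of $K_4$.
\end{theorem}

\begin{proof}
Suppose a star forest $F$ contains an edge of every copy of $K_4$ in $G_2$. Fix a centre in each star and call its other vertices \emph{leaves}. Each edge of $F$ has exactly one leaf as an end, and each leaf lies on exactly one edge of $F$.

Choose an edge $xy$ of $F$ in $K$, where $x$ is a leaf. The triangle $K-y$ and the vertex of $D$ placed in it form a copy $Q$ of $K_4$. Choose an edge $x'y'$ of $F$ in $Q$, where $x'$ is a leaf. As $y\notin V(Q)$, we have $x'\ne x$, so $xx'$ is an edge of $Q$. The only edges of $F$ at $x$ and $x'$ are $xy$ and $x'y'$. Hence $F$ contains neither $xx'$ nor any edge from $\{x,x'\}$ to $R_{xx'}$. A star forest has no path with three edges, so some edge $pq$ of $R_{xx'}$ is not in $F$. Then $\{x,x',p,q\}$ induces a copy of $K_4$ with no edge in $F$, a contradiction.
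\end{proof}

\section{Alon-Tarsi number of a planar graph minus a search tree}\label{sec:main}

\begin{theorem}\label{thm:main}
If $G$ is planar, then $G$ has a forest $F$ such that $G-E(F)$ is $2$-degenerate and $AT(G-E(F))\le 3$.
\end{theorem}

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ that have a neighbour in $S$. Planarity is used only in the following standard lemma.

\begin{lemma}\label{lem:two}
Assume $G$ is planar, $G[S]$ is connected and $N(S)\neq\emptyset$. Then some vertex of $N(S)$ has at most two neighbours in $N(S)$.
\end{lemma}

\begin{proof}
Contract $S$ to a vertex $s$, discard loops and repeated edges, and draw the resulting graph in the plane. List $N(S)$ as $u_1,\ldots,u_k$, in the cyclic order of the edges at $s$. If there is no edge $u_iu_j$ with $j\ge i+2$, then $u_1$ is as required. Otherwise choose such an edge with $j-i$ minimum. The triangle $su_iu_j$ separates $u_{i+1}$ from every $u_l$ with $l<i$ or $l>j$. By minimality, $u_{i+1}$ is adjacent to no $u_l$ with $i+3\le l\le j$. So its only possible neighbours in $N(S)$ are $u_i$ and $u_{i+2}$.
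\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $G$ is connected and has $n$ vertices. Choose $v_1$ arbitrarily. For $i=2,\ldots,n$, let $N_i=N(\{v_1,\ldots,v_{i-1}\})$, and
\[
\text{choose $v_i\in N_i$ with at most two neighbours in $N_i$.}
\]
Lemma~\ref{lem:two} allows this, because $\{v_1,\ldots,v_{i-1}\}$ induces a connected subgraph by construction, and $N_i\neq\emptyset$ as $G$ is connected.

Let $F$ consist of the edges joining each $v_j$ with $j\ge2$ to its earliest neighbour. That neighbour precedes $v_j$, so $F$ is a spanning tree. If $v_iv_j$ is an edge of $G-E(F)$ with $i<j$, then $v_j$ has a neighbour earlier than $v_i$, that is, $i\ge2$ and $v_j\in N_i$. By the choice of $v_i$, it has at most two later neighbours in $G-E(F)$. Thus $G-E(F)$ is $2$-degenerate. If $G$ is disconnected, do this in each component and concatenate the orderings.

Finally, let $d_i\le 2$ be the number of later neighbours of $v_i$ in $G-E(F)$. In the lexicographic order with $x_1>\cdots>x_n$, each factor $x_i-x_j$ of $P_{G-E(F)}$ has leading term $x_i$. So the product has leading term $\prod_i x_i^{d_i}$, and $AT(G-E(F))\le 3$.
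\end{proof}

The same argument applies when a complete minor is excluded.

\begin{theorem}\label{thm:minor}
Assume every non-empty $K_t$-minor-free graph has a vertex of degree at most $d$. Then every $K_{t+1}$-minor-free graph $G$ has a forest $F$ such that $G-E(F)$ is $d$-degenerate and $AT(G-E(F))\le d+1$.
\end{theorem}

\begin{proof}
If $G[S]$ is connected, then $G[N(S)]$ has no $K_t$ minor, since adding $S$ as a further branch set would give a $K_{t+1}$ minor of $G$. So Lemma~\ref{lem:two} holds for $G$ with $d$ in place of two, and the proof of Theorem~\ref{thm:main} applies with the same change.
\end{proof}

Dirac \cite{Dirac} proved that every graph of minimum degree at least $3$ contains a subdivision of $K_4$. Hence we may take $t=4$ and $d=2$ in Theorem~\ref{thm:minor}, which recovers the forest theorem of Abe, Kim and Ozeki \cite{AKO} for $K_5$-minor-free graphs.

The search gives no bound on the degrees in $F$, since $F$ contains every edge at $v_1$. It was proved in \cite{CCKPSZ} that a planar graph can be made $2$-degenerate by deleting the edges of a subgraph of maximum degree at most $6$, but that subgraph is not required to be a forest. Our argument does not settle the following question from \cite{KKZ}.

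\begin{question}
Can the forest in Theorem~\ref{thm:kkz} always be chosen with maximum degree bounded by an absolute constant?
\end{question}

\end{document}
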